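\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{\Gamma}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Ind}{{\rm Ind}}

\begin{document}

\title{ON ISOSPECTRAL HYPERBOLIC 2-ORBIFOLDS OF SMALL AREA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two connected hyperbolic 2-orbifolds of area $\pi$ which have the same Laplace spectrum and are not isometric. The pair previously thought to be the simplest has area $7\pi/4$. We prove that $\pi$ is the least possible area when all cone points and corners have order two, that no pair has area less than $2\pi/3$, and that no pair has fewer moduli than ours. In particular, every compact hyperbolic Coxeter quadrilateral is determined by its spectrum.
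\end{abstract}

\maketitle

\section{Introduction}

A discrete cocompact group $\G$ of isometries of the hyperbolic plane $\HH$ has as its quotient a connected hyperbolic 2-orbifold $O=\G\backslash\HH$. Rotations in $\G$ give rise to cone points, and reflections to a mirror boundary, which may have corners; a corner of order $n$ has angle $\pi/n$. The spectrum of $O$ is that of the Laplacian on $\G$-invariant functions, so that the mirror carries the Neumann condition. By an \emph{isospectral pair} we mean two such orbifolds which have the same spectrum and are not isometric.

The first isospectral pairs were found by Vign\'eras \cite{Vi}, and Sunada's method \cite{Su} soon produced many more. Since then it has been asked how small a pair can be. Among closed surfaces, Buser \cite{Bu1} reached genus $5$, and Brooks and Tse \cite{BT} genus $4$. Maclachlan and Rosenberger announced a pair of signature $(0;2,2,3,3)$, but Buser, Flach and Semmler showed that there is none; see the account in \cite{LV}. Linowitz and Voight \cite{LV} proved that the least area of a pair attached to maximal arithmetic Fuchsian groups is $23\pi/6$, and proposed looking for small non-orientable examples.

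The smallest pair that we know of in the literature consists of two Coxeter hexagons of area $7\pi/4$, given by Doyle and Rossetti \cite[Sec.~2]{DR}. They considered it likely to be the simplest pair of polygons, both in area and in number of vertices. Doyle \cite[Sec.~3]{Do} described it as presumably the simplest pair of hyperbolic 2-orbifolds of any kind.

We show that the last expectation is false. There is an isospectral pair of area $\pi$, consisting of an annulus with one cone point of order two and an annulus with two right-angled corners. It is optimal in two respects:
\begin{itemize}
\item[1)] no pair whose cone points and corners all have order two has smaller area;
\smallskip
\item[2)] its members have Teichm\"uller spaces of dimension two, whereas every orbifold with fewer moduli is determined by its spectrum.
\end{itemize}
These statements are collected in Theorem \ref{main}. We fall short of determining the least area without restriction on the orders. We prove that it is at least $2\pi/3$, and that a pair of area below $\pi$ would have to belong to one of a few explicit series of signatures. For polygons we prove that at least five vertices are needed; whether six are needed remains open.

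The construction rests on the fact that the two-dimensional irreducible representation of a non-abelian group of order $8$ is induced from several subgroups of index two. Band, Parzanchevski and Ben-Shach \cite{BPB} used this to explain the mixed Dirichlet--Neumann examples of \cite{JLNP} and \cite{LPP}, and closely related gluings occur in \cite{Bu1} and \cite{BW}. What we add is the choice of the tile. For the lower bounds we follow the plan of Buser and Semmler \cite{BS} for the one-holed torus, reading off the shortest geodesic and then the shortest one crossing it. In an orbifold one must also find out which singular points these geodesics enclose. We do this by means of closed formulas for the length of the mirror, and an invariant which nearly recovers the lengths of its individual pieces.

The plan is as follows. The pair is defined in Sec.~2 and shown to be isospectral in Sec.~3. In Sec.~4 we assemble the spectral invariants. Spheres with four cone points and their quotients are studied in Sec.~5. The rigidity theorem is proved case by case in Sec.~6, and the bounds on the area are deduced in Sec.~7. The standard formulas for Lambert quadrilaterals and right-angled pentagons and hexagons, which we use freely, are in \cite[Ch.~2]{Bu2}.

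\section{The groups and orbifolds}

\subsection{The groups $\G_1$ and $\G_2$}
Fix an integer $k\ge1$. Let $K$ be the hyperbolic quadrilateral with three right angles and one angle $\pi/4k$ which is symmetric about the diagonal through its acute vertex. Number its sides cyclically so that sides $1$ and $2$ meet at that vertex. The reflections $r_1,\dots,r_4$ in the sides generate a group $\G_0$ with defining relations
$$r_i^2=(r_1r_2)^{4k}=(r_2r_3)^2=(r_3r_4)^2=(r_4r_1)^2=1.$$
The reflection $\sigma$ in the diagonal normalizes $\G_0$. It exchanges $r_1$ with $r_2$, and $r_3$ with $r_4$.

The relations are satisfied by
$$\rho(r_1)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\rho(r_2)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\rho(r_3)=I,\quad \rho(r_4)=-I,$$
so $\rho$ is a representation of $\G_0$ with dihedral image of order $8$. Let $\G_1$ and $\G_2$ be the stabilizers of the vectors $(1,0)$ and $(1,1)$. Both have index $4$. Put $O_i=\G_i\backslash\HH$.

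\subsection{The quotients}

\begin{prop}\label{shape}
Both $O_1$ and $O_2$ are annuli with mirror boundary, of area $(2-1/k)\pi$. If $k>1$, each has a corner of order $k$. Apart from this, $O_1$ has one cone point of order two and no corner, while $O_2$ has two corners of order two and no cone point.
\end{prop}

\begin{proof}
Each $O_i$ is glued from four copies of $K$, which has area $\pi/2-\pi/4k$. Label the copies $1,2,3,4$ by the vectors $(1,0),(0,1),(0,-1),(-1,0)$ for $O_1$, and by $(1,1),(1,-1),(-1,1),(-1,-1)$ for $O_2$. The sides are glued by the following permutations, a fixed point giving a mirror.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
&side 1&side 2&side 3&side 4\\ \hline
$O_1$&$(23)$&$(12)(34)$&identity&$(14)(23)$\\ \hline
$O_2$&$(12)(34)$&$(23)$&identity&$(14)(23)$\\ \hline
\end{tabular}
\end{center}
The four acute vertices make up one boundary point of angle $\pi/k$. The vertices between sides $3$ and $4$ give two smooth boundary points. Those between sides $2$ and $3$ give two smooth boundary points in $O_1$, and one smooth boundary point and two right angles in $O_2$. Those between sides $4$ and $1$ give a smooth boundary point and an interior point of angle $\pi$ in $O_1$, and one regular interior point in $O_2$.

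Each surface thus has $7$ vertices, $11$ edges and $4$ faces. The boundary of $O_1$ consists of the circle formed by side $1$ of copies $1,4$ and the circle formed by side $3$ of all copies. That of $O_2$ consists of the circle formed by sides $2,3$ of copies $1,4$ and the circle formed by side $3$ of copies $2,3$. A connected surface of Euler characteristic zero with two boundary circles is an annulus.
\end{proof}

\section{Decomposition of the spectra}

For a finite-dimensional unitary representation $\pi$ of a discrete cocompact group, write $\Spec(\pi)$ for the spectrum of the Laplacian on $\pi$-equivariant functions on $\HH$. It is additive in $\pi$. It is unchanged by induction from a subgroup of finite index, and by conjugation of $\pi$ by an isometry of $\HH$.

\begin{theorem}\label{pair}
For every $k\ge1$, the orbifolds $O_1$ and $O_2$ form an isospectral pair. Their Dirichlet spectra also agree.
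\end{theorem}

\begin{proof}
Let $\varepsilon_i$ be the character of $\G_0$ equal to $-1$ on $r_i$ and to $1$ on the other three generators. Split the functions on each of the two orbits of vectors into even and odd parts. This gives
$$\Ind_{\G_1}^{\G_0}1=1\oplus\varepsilon_2\oplus\rho,\qquad
\Ind_{\G_2}^{\G_0}1=1\oplus\varepsilon_1\oplus\rho .$$
Since $\sigma$ carries $\varepsilon_1$ to $\varepsilon_2$, the two spectra agree. The orbifolds are not isometric by Proposition \ref{shape}.

As an annulus is orientable, the Dirichlet spectrum of $O_i$ is $\Spec(\omega|_{\G_i})$, where $\omega$ is the orientation character. Tensor both decompositions with $\omega$, which is fixed by $\sigma$, and argue as before.
\end{proof}

\section{Spectral invariants}

\subsection{Closed geodesics}
Let $O=\G\backslash\HH$. Give a translation or glide reflection $\gamma\in\G$ the weight $1/[Z(\gamma):\langle\gamma\rangle]$, where $Z(\gamma)$ is its centralizer in $\G$. Let $N^+(\ell)$ be the total weight of the conjugacy classes of translations of length $\ell$, and $N^-(\ell)$ that of the glide reflections of length $\ell$. Let $P$ be the total length of the mirror.

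\begin{theorem}[{Doyle and Rossetti \cite[Theorem 1]{DR}}]\label{DR}
The spectrum of $O$ determines the area, the length $P$, the functions $N^+$ and $N^-$, and the number of cone points of each order, a corner being counted as half a cone point.
\end{theorem}

Call $O$ orientable if $\G$ preserves orientation. In general let $\Sigma$ be the quotient of $\HH$ by the orientation-preserving subgroup of $\G$. If $O$ is non-orientable, it is the quotient of $\Sigma$ by an anticonformal involution, and the function $N^+$ of $\Sigma$ is twice that of $O$. Hence we have

\begin{cor}\label{cover}
If $O$ and $O'$ have the same spectrum, they are both orientable or both non-orientable. The covers $\Sigma$ and $\Sigma'$ have the same signature and the same function $N^+$.
\end{cor}

\subsection{The mirror}
Remove the corners of even order from the mirror, and call the remaining arcs and circles \emph{chains}. In the list of their lengths, replace two equal entries by their sum, and repeat until all entries are distinct. We call the result the \emph{reduced list} of $O$.

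\begin{lemma}\label{list}
The spectrum of $O$ determines its reduced list.
\end{lemma}

\begin{proof}
Let $L(\lambda)$ be the total length of the chains whose lengths lie in $2^{\Z}\lambda$. By uniqueness of binary expansions, the reduced list depends only on the function $L$.

Let $m(\ell)$ be the number of $\G$-orbits of oriented reflection axes along which the shortest translation has length $\ell$. Each such axis projects onto a chain. An arc of length $\lambda$ contributes $1$ to $m(2\lambda)$, and a circle of length $\lambda$ contributes $2$ to $m(\lambda)$. Thus $L(\lambda)=\frac12\sum\ell\,m(\ell)$, summed over $\ell\in2^{\Z}\lambda$.

On such an axis, with reflection $r$ and shortest translation $\tau$, the glide reflections are the elements $r\tau^j$ with $j\ge1$, of weight $1/2j$. Every other glide reflection is an odd power of one which generates its own centralizer. Let $n(\ell)\in\Z$ count the classes of these generators of length $\ell$. Then
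$$N^-(\ell)=\sum_{j\ {\rm odd}}\frac{n(\ell/j)+M(\ell/j)}{j},\qquad
M(\ell)=\sum_{i\ge0}\frac{m(\ell/2^i)}{2^{i+1}}.$$
By M\"obius inversion $N^-$ determines $n+M$, and hence $M$ modulo $1$. For $\ell=2^i\lambda$ with $i$ large we have $M(\ell)=L(\lambda)/\ell<1$. So $N^-$ determines $L$.
\end{proof}

\subsection{Shortest geodesics}
A primitive closed geodesic of an orientable orbifold $\Sigma$ is \emph{simple} if no two of its lifts cross. It is then either an embedded circle missing the cone points, or a segment joining two cone points of order two, traversed in both directions. A circle contributes $2$ to $N^+$ and a segment contributes $1$. Two geodesics are said to cross if some of their lifts do.

\begin{lemma}\label{cross}
Let $\alpha$ be a union of simple closed geodesics of $\Sigma$, no two of which cross. Every shortest closed geodesic crossing $\alpha$ is simple.
\end{lemma}

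\begin{proof}
The group of $\Sigma$ acts on the tree dual to the lifts of $\alpha$. An element has no fixed point in the tree exactly when it is a translation whose axis crosses a lift of $\alpha$. Let $g$ be such an element of least length $\ell$, with axis $A$, and suppose that $hA$ crosses $A$ at $q=hp$, where $p\in A$. Multiplying $h$ on the left by a power of $g$, we may assume $q\in[p,gp)$. Put $u=gh^{-1}$. We claim that $h$, $u$ and $uh^{-1}$ have translation length less than $\ell$.

Suppose $q\ne p$. Then $h$ moves $p$ by less than $\ell$, and $u$ moves $q$ to $gp$, by less than $\ell$. The element $uh^{-1}$ sends $q$ to $up$, and
$$d(q,up)<d(q,uq)+d(uq,up)=\ell,$$
the inequality being strict because $uA\ne A$. Suppose instead $q=p$. Then $h$ is a rotation with $h^2\neq1$. The elements $u$ and $uh^{-1}$ send $p$ to $gp$ and differ from $g$, so neither has an axis through $p$. This proves the claim.

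By minimality of $\ell$, each of $u$, $h^{-1}$ and $uh^{-1}$ fixes a point of the tree. They therefore have a common fixed point \cite[I.6.5]{Se}. It is fixed by $g=uh$, a contradiction.
\end{proof}

The \emph{parameter} of a cone point or corner of order $n$ is $\cos(\pi/n)$; it is either $0$ or at least $1/2$. The \emph{size} of a closed geodesic of length $\ell$ is $\cosh(\ell/2)$. For $X>1$ put
$$\Delta_X(a,b)=\sqrt{X^2+2abX+a^2+b^2-1}.$$

\begin{lemma}\label{billiard}
Let $O$ be a Coxeter polygon with at least four sides.
\begin{enumerate}
\item Every closed geodesic meets two non-adjacent sides. If it meets no other side, it is a multiple of their common perpendicular, traversed in both directions.
\item Consider three consecutive sides, with corners of parameters $a,b$ between them, the outer two being at distance $\lambda$. Put $X=\cosh\lambda$. The product of the three reflections is a glide reflection whose length $\ell$ satisfies $\sinh(\ell/2)=\Delta_X(a,b)$. Every closed geodesic meeting these three sides has length at least $\ell$.
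\end{enumerate}
\end{lemma}

\begin{proof}
A closed geodesic is represented by a word in the reflections in the sides that it meets. This gives (1). For three lines with reflections $s_1,s_2,s_3$, the quantity $\sinh^2(\ell/2)$ is minus the Gram determinant of their unit normals, which here is $\Delta_X(a,b)^2$. If $p_i$ lies on the $i$-th line, the path through $p_1$, $p_2$, $s_2p_3$, $s_2s_3s_1p_1$ has the same length as the perimeter of the triangle $p_1p_2p_3$. That perimeter is therefore at least $\ell$.
\end{proof}

\section{Spheres with four cone points}

In this section $\Sigma$ is a sphere with four cone points, of parameters $a,b,c,d$. A \emph{systole} is a shortest closed geodesic.

\subsection{Traces}
The simple closed geodesics of $\Sigma$ correspond to the slopes in $\Q\cup\{\infty\}$. Two of them are \emph{neighbors} if their slopes are joined in the Farey graph. Each one divides the cone points into two pairs, and the three possible divisions correspond to the three classes of slopes modulo $2$. The resulting division of the parameters, such as $ab|cd$, is called the \emph{type} of the geodesic.

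The sizes $X,Y,Z$ of three mutual neighbors of types $ab|cd$, $ad|bc$, $ac|bd$ determine $\Sigma$ up to isometry and satisfy Fricke's relation
\begin{multline}\label{fricke}
X^2+Y^2+Z^2-2XYZ+2(ab+cd)X+2(ad+bc)Y+2(ac+bd)Z\\
+a^2+b^2+c^2+d^2+4abcd=1 .
\end{multline}
This is the trace identity of \cite{Go} for four matrices with product $I$ and traces $2a,\dots,2d$, whose products in pairs have traces $-2X,-2Y,-2Z$. The two roots $Z,Z'$ of \eqref{fricke} are the sizes of the two common neighbors of the first two geodesics. So $\Sigma$ is already determined by the sizes and types of two neighbors. Moreover
\begin{equation}\label{roots}
ZZ'\ge X^2+Y^2-1>\max(X,Y)^2 .
\end{equation}

\begin{lemma}\label{second}
Every systole $\alpha$ is simple. There are at most two shortest geodesics crossing $\alpha$; they are neighbors of $\alpha$ and of each other. If $\Sigma'$ has the same function $N^+$ as $\Sigma$ and a systole $\alpha'$ of the same type as $\alpha$, then the shortest geodesics crossing $\alpha$ and $\alpha'$ have the same length and the same total weight.
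\end{lemma}

\begin{proof}
Two neighbors cut $\Sigma$ into discs with at most one cone point each. So every closed geodesic crosses a simple one, and systoles are simple by Lemma \ref{cross}.

Let $\beta_n$, $n\in\Z$, be the neighbors of $\alpha$ in order. By \eqref{roots} their sizes form a strictly log-convex sequence, whose minimum is attained at one index or at two consecutive ones. Any other slope is reached from a triple $(\alpha,\beta_n,\beta_{n+1})$ by replacing $\alpha$, and then repeatedly replacing a member other than the newest one. By \eqref{roots} and induction, each new geodesic is longer than the two retained. With Lemma \ref{cross} this proves the second assertion.

The two sides of $\alpha$ are determined by its length and type. Hence the geodesics not crossing $\alpha$ contribute to $N^+$ exactly as those not crossing $\alpha'$ do. Subtracting these contributions gives the last assertion.
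\end{proof}

In particular any two systoles are neighbors.

\begin{prop}\label{twotwo}
Suppose that at least two cone points of $\Sigma$ have order two. If $\Sigma'$ has the same signature and the same function $N^+$, it is isometric to $\Sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{second} it is enough to match the type of a systole and that of a shortest geodesic crossing it. If three orders equal two, there is only one type. Otherwise the types are $00|cd$ and $0c|0d$. The geodesics of type $00|cd$ are the segments, and they form one class of slopes modulo $2$. So a set of mutual neighbors has odd total weight exactly when it contains a segment.

If the systoles have odd total weight, choose a segment among them in both orbifolds; all its neighbors have type $0c|0d$. If the weight is even, all systoles have type $0c|0d$. The same parity test then lets us choose shortest crossing geodesics of equal type.
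\end{proof}

\subsection{Involutions}\label{inv}
Let $O$ be the quotient of $\Sigma$ by an anticonformal involution. Then $O$ is one of the following:
\begin{itemize}
\item a \emph{quadrilateral};
\item a \emph{bigon}, with one cone point and two corners;
\item a \emph{disc}, with two cone points and no corners;
\item a \emph{projective plane}, with two cone points.
\end{itemize}
The involution permutes the systoles. It acts on slopes by an involution in $PGL_2(\Z)$ of determinant $-1$.

Except for a bigon, this action is trivial modulo $2$, so we may take it to be $s\mapsto-s$. There are two invariant simple geodesics, and they are neighbors. No other slope is a neighbor of its image. By Lemma \ref{second}, one of the two invariant geodesics is a systole, and the other is the unique shortest geodesic crossing it.

For a bigon the action may be taken to be $s\mapsto1/s$. Let the cone point have parameter $p$ and the corners parameters $q,r$. The two invariant geodesics, of slopes $\pm1$, have type $pp|qr$ and are not neighbors. The only neighbors exchanged by the involution have slopes $0,\infty$ and type $pq|pr$. We write $W$ for their common size. Either they are both systoles, or there is a single systole and it is invariant.

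\subsection{The length of the mirror}
Let $X=\cosh\lambda$, $t=X-1$ and $\Delta=\Delta_X$. A \emph{cap} is a quadrilateral with base of length $\lambda$, right angles at the base, and two further angles with cosines $a$ and $b$. Its top $v$ and its leg $v_a$ ending at the first of these angles satisfy
$$\cosh v=\frac{X+ab}{\sqrt{(1-a^2)(1-b^2)}},\qquad
\sinh v_a=\frac{aX+b}{\sqrt{(1-a^2)(X^2-1)}},$$
and similarly for the other leg $v_b$. Put $F(a,b)=v+v_a+v_b$. With $\Delta=\Delta(a,b)$ one has the identity
$$2(\Delta+X+ab)(\Delta+aX+b)(\Delta+bX+a)=(1+a)(1+b)(1+X)(\Delta+a+b+t)^2,$$
and also $\Delta^2-(a+b+t)^2=2t(1-a)(1-b)$. Multiplying $e^v$, $e^{v_a}$ and $e^{v_b}$ we obtain
\begin{equation}\label{cap}
\sinh\frac{F(a,b)}2=\frac{a+b+t}{\sqrt{2t(1-a)(1-b)}},\qquad
\cosh\frac{F(a,b)}2=\frac{\Delta(a,b)}{\sqrt{2t(1-a)(1-b)}}.
\end{equation}

A \emph{pointed cap} is a right-angled bigon with base of length $\lambda$, containing a cone point of parameter $p$. It is the union of two Lambert quadrilaterals, so its second side $f(p)$ satisfies
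\begin{equation}\label{pcap}
\sinh\frac{f(p)}2=\frac{2p}{\sqrt{2t}} .
\end{equation}
The formulas remain valid when $a=b=0$, where the base is itself a mirror, and when $p=0$, where the base is folded in half.

An invariant geodesic of size $X$ perpendicular to the mirror cuts a quadrilateral into two caps. It cuts a bigon into a cap and a pointed cap, and a disc into two pointed caps.

\begin{lemma}\label{perimeter}
\begin{enumerate}
\item For a quadrilateral with parameters $a,b,c,d$ in cyclic order, whose invariant geodesics have sizes $X,Y$,
\begin{multline}\label{quad}
2\sqrt{(1-a)(1-b)(1-c)(1-d)}\,\cosh\frac P2\\=XY+X+Y-1+a+b+c+d-(ac+bd).
\end{multline}
\item For a bigon with an invariant geodesic of size $X$,
\begin{equation}\label{bigon}
tW=p(q+r)+\Delta(q,r)\sqrt{p^2+t/2},\qquad
\sqrt{(1-q)(1-r)}\,\cosh\frac P2=W+p .
\end{equation}
\item We have $F(p,p)>f(p)$. If $p\ge1/2$, then also
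$$F(p,q)+F(p,r)>F(q,r)+f(p).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ have type $ab|cd$. The unit normals of the sides have Gram matrix
\begin{equation}\label{gram}
\begin{pmatrix}1&-a&-X&-d\\-a&1&-b&-Y\\-X&-b&1&-c\\-d&-Y&-c&1\end{pmatrix}.
\end{equation}
Project the second and fourth normals onto the span of the other two and onto its orthogonal line. On this line their components point in opposite directions. We get
$$(X^2-1)Y=\Delta(a,b)\Delta(c,d)+(ac+bd)X+ad+bc .$$
By \eqref{cap}, $t$ times the left side of \eqref{quad} equals $\Delta(a,b)\Delta(c,d)+(a+b+t)(c+d+t)$. Substitution gives \eqref{quad}.

(2) Apply \eqref{fricke} to the slopes $0,\infty$ and the invariant slope. It becomes
$$2tW^2-4p(q+r)W=\Delta(q,r)^2+2p^2(X+1+2qr).$$
Its positive root is given by the first formula. The second follows from $P=F(q,r)+f(p)$, together with \eqref{cap} and \eqref{pcap}.

(3) The first inequality is clear from \eqref{cap} and \eqref{pcap}. After halving and taking hyperbolic cosines, the second reads
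\begin{multline*}
\Delta(p,q)\Delta(p,r)+(p+q+t)(p+r+t)\\>2(1-p)\left[\Delta(q,r)\sqrt{p^2+t/2}+p(q+r+t)\right].
\end{multline*}
Here $2(1-p)\le1$ and $(p+q+t)(p+r+t)>p(q+r+t)$. With $T=X^2-1\ge2t$, we also have
\begin{align*}
\Delta(p,q)^2\Delta(p,r)^2&\ge\big((p+q)^2+T\big)\big((p+r)^2+T\big)\\
&\ge p^2(q+r)^2+T(2p^2+q^2+r^2)+T^2\\
&\ge\big((q+r)^2+2T\big)(p^2+T/4)\ \ge\ \Delta(q,r)^2(p^2+t/2).\qedhere
\end{align*}
\end{proof}

\section{Spectral rigidity}

Call $O$ \emph{rigid} if it belongs to no isospectral pair.

\begin{theorem}\label{rigid}
The orbifold $O$ is rigid in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is a sphere with three cone points.
\item $O=\Sigma$ is a sphere with four cone points, at least two of order two.
\item $O$ is non-orientable, and $\Sigma$ is a torus with one cone point, a sphere with four cone points, or a sphere with five cone points of order two.
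\end{enumerate}
\end{theorem}

\begin{cor}
Every compact hyperbolic Coxeter triangle or quadrilateral, and every right-angled pentagon, is determined by its spectrum among all connected hyperbolic 2-orbifolds.
\end{cor}

\subsection{Proof of Theorem \ref{rigid}}
Let $O'$ have the same spectrum as $O$; we use Corollary \ref{cover} throughout. Part (2) is Proposition \ref{twotwo}.

In part (1), $\Sigma$ is determined by its signature. Its non-orientable quotients are a triangle and, if the triangle is isosceles, a disc with one cone point and one corner. The mirror of the latter has twice the length of the altitude, which is less than the perimeter. So $P$ tells them apart.

We turn to part (3). In Cases II--V, $\Sigma$ has four cone points and $X$ denotes the common size of the systoles of $\Sigma$ and $\Sigma'$.

\subsubsection{Case I. A torus with one cone point}
Let the order be $n$. Consider an annulus bounded by a closed geodesic of length $b$ and by a geodesic loop of length $c$ with angle $\pi/n$. It is the union of two Lambert quadrilaterals, and
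\begin{equation}\label{loop}
\cosh(b/2)=\sin(\pi/2n)\cosh(c/2).
\end{equation}
The orbifold $O$ is either this annulus, or the M\"obius band obtained by identifying antipodal points of the closed geodesic. The reduced lists are $(b,c)$ with $b<c$, and $(c)$, respectively. By Lemma \ref{list}, $O$ is rigid.

\subsubsection{Case II. Two quadrilaterals}
If two angles are right, then $\Sigma\cong\Sigma'$ by Proposition \ref{twotwo}. Only one anticonformal involution fixes all four cone points, so $O\cong O'$. Assume now that at most one parameter is zero.

Let $Y,Y'\ge X$ be the sizes of the second invariant geodesics. We first show that $Y=Y'$. By Lemma \ref{billiard}, the length $\ell_0$ of the shortest glide reflection has $\sinh(\ell_0/2)$ equal to the least of the four numbers $\Delta$ attached to triples of consecutive sides. Every closed geodesic shorter than $\ell_0$ is a multiple of one of the two common perpendiculars. The number $\ell_0$ is the same for $O$ and $O'$. So if $Y$ or $Y'$ is less than $\cosh(\ell_0/2)$, comparison of $N^+$ below $\ell_0$ gives $Y=Y'$.

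Suppose that neither is. Since $\Delta_Y>\sqrt{Y^2-1}$ on every pair of parameters, the least $\Delta$ is one of the two values of $\Delta_X$, in both quadrilaterals. Write the parameters as $a_1\le a_2\le a_3\le a_4$. The three possible types of the systole give the values
$$\Delta_X(a_1,a_2)\ \le\ \Delta_X(a_1,a_3)\ \le\ \min\big(\Delta_X(a_1,a_4),\Delta_X(a_2,a_3)\big),$$
and equality holds only when the types coincide. So the systoles have the same type, and $Y=Y'$ by Lemma \ref{second}.

Now \eqref{quad} shows that $ac+bd$ is the same for $O$ and $O'$. Since $(ab+cd)-(ac+bd)=(a-d)(b-c)$, this number determines which parameters are opposite. Thus the two cyclic orders agree, and the Gram matrix of $O'$ is \eqref{gram}, possibly with $X$ and $Y$ exchanged. The determinant of \eqref{gram} vanishes, and it is symmetric in $X,Y$ apart from the terms $-2(ab+cd)X-2(ad+bc)Y$. An exchange therefore forces $(X-Y)(a-c)(b-d)=0$, and in each of these three cases $O\cong O'$.

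\subsubsection{Case III. A quadrilateral $O$ and a bigon $O'$}
The parameters of $O$ are $p,p,q,r$. If $W=X$, then \eqref{quad} and \eqref{bigon} give
$$2(1-p)X=XY+X+Y-1+2p^2+q+r-\kappa,$$
where $\kappa$ is $p(q+r)$ or $p^2+qr$. The right side exceeds $2X$, which is absurd.

So $\Sigma'$ has a single systole, of type $pp|qr$, and $P=F(q,r)+f(p)$. Computed in $O$, the same length is $F(q,r)+F(p,p)$ or $F(p,q)+F(p,r)$, according to the type of a systole of $\Sigma$. When $p=0$ that type is $pp|qr$, by Proposition \ref{twotwo}. In every case Lemma \ref{perimeter}(3) gives a contradiction.

\subsubsection{Case IV. Two bigons}
A bigon is determined by its parameters and the size of one invariant geodesic. By \eqref{fricke}, $W$ determines the two invariant sizes. If the cone points of $O$ and $O'$ have the same order, then $P$ determines $W$ by \eqref{bigon}, and $O\cong O'$.

Otherwise the parameters are $p,p,q,q$ with $p\ne q$, and the cone points of $O$ and $O'$ have parameters $p$ and $q$. Geodesics of type $pq|pq$ are circles. So the systoles have total weight at least $4$ if $W=X$, and at most $2$ if not. Hence either $W=W'=X$, or both systoles are invariant. In the second case $W=W'$ again, because $\Delta(q,q)^2=(t+2)(t+2q^2)$ makes the first formula of \eqref{bigon} symmetric in $p$ and $q$. The second formula now gives $(1-p)(W+p)=(1-q)(W+q)$. This says $(q-p)(W-1+p+q)=0$, which is impossible.

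\subsubsection{Case V. $O'$ is a disc or a projective plane}
The parameters are $p,p,q,q$, and we may assume $p>0$.

A disc is determined by its parameters and $P$. So let $O'$ be a disc and $O$ a quadrilateral or a bigon. Then $\cosh(P/2)>X$ by \eqref{quad} or \eqref{bigon}, and the mirror of $O'$ is not a systole. Thus $\Sigma'$ has a single systole, of type $pp|qq$, and $P=f(p)+f(q)$. If $O$ is a bigon, its systole is invariant, by the count of weights in Case IV. Computed in $O$, the length $P$ is therefore one of
$$F(p,p)+F(q,q),\quad 2F(p,q),\quad F(q,q)+f(p),\quad F(p,p)+f(q).$$
Each of these exceeds $f(p)+f(q)$ by Lemma \ref{perimeter}(3), a contradiction.

If $O'$ is a projective plane, so is $O$, as $P=0$. The cone points of $\Sigma$ form two antipodal pairs, so they lie on a circle in the order $p,q,p,q$. Both invariant geodesics have type $pq|pq$. By Lemma \ref{second} and Sec.~\ref{inv}, $\Sigma\cong\Sigma'$. The involution is the unique anticonformal map sending each cone point to the opposite one on the circle, so $O\cong O'$.

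\subsubsection{Case VI. Five cone points of order two}
The mirror passes through five, three or one of the cone points. Accordingly $O$ is a \emph{pentagon}, a \emph{triangle} with one cone point, or a \emph{monogon} with two cone points, all corners being right angles. Its chains are its sides. We first describe the three kinds, writing $\phi=(1+\sqrt5)/2$.
\smallskip

\emph{Pentagons.} List the sides so that consecutive entries are non-adjacent, and let $z_j$ be the squares of their hyperbolic sines. Then $z_{j-1}z_{j+1}=z_j+1$, so the list has the form
$$x,\quad y,\quad (y+1)/x,\quad (x+y+1)/xy,\quad (x+1)/y .$$
Take $x$ smallest and $y\le(x+1)/y$. Then $y^2\le x+1\le y+1$, and it follows that $y$ is the second smallest entry. So the lengths of the sides determine the pentagon.

Any two entries, with their positions, determine the list. Hence a pentagon with two equal sides is symmetric. Its sides are then $c,a,b,b,a$ in cyclic order, and with $w=\cosh c$ we have
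$$\cosh2a=\frac{w+1}{w-1},\qquad \cosh2b=2w+1 .$$
The shortest side is $c$ if $w<\phi$ and $a$ if $w>\phi$, while all sides are equal if $w=\phi$. By Lemma \ref{billiard}(1) the shortest closed geodesics are the shortest sides, each contributing $1/2$ to $N^+$. The reduced list is $(c,2a,2b)$, with two exceptions: it is $(c,4c)$ for $w=\phi$, and $(4a,2b)$ for $w=1+\sqrt2$.
\smallskip

\emph{Triangles.} A triangle with sides $m_1,m_2,m_3$ is the quotient of a centrally symmetric right-angled hexagon, and is determined by its sides. Put $M_i=\cosh m_i$, and let $h_i$ be the distance from the center to the side $m_i$. For $\{i,j,l\}=\{1,2,3\}$, the pentagon and hexagon formulas give
$$\cosh2h_i=\sinh m_j\sinh m_l=1+M_jM_l/M_i .$$
Hence
\begin{equation}\label{tri}
\frac1{M_1^2}+\frac1{M_2^2}+\frac1{M_3^2}+\frac2{M_1M_2M_3}=1,\qquad
\sinh^2h_i=\frac{M_jM_l}{2M_i}.
\end{equation}
The central half-turn followed by the reflection in $m_i$ is a glide reflection of length $2h_i$. If the sides are $m,m,m'$, then
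\begin{equation}\label{iso}
\cosh m'=\frac{\cosh^2m}{\cosh^2m-2}.
\end{equation}

\emph{Monogons.} Let $\delta$ be the length of the segment joining the two cone points. Cutting along it gives the annulus of Case I, with $n=2$ and closed geodesic of length $2\delta$. Let $h$ and $e$ be the distances from that geodesic to the side and to the corner. Then
\begin{equation}\label{mono}
\sqrt2\cosh\delta=\cosh(P/2),\qquad \sqrt2\sinh h\sinh\delta=1 .
\end{equation}
On the closed geodesic, the feet of these two perpendiculars are antipodal, and so are the two cone points. The monogon is determined by $P$ and the distance $\tau\in[0,\delta/2]$ from either foot to the nearer cone point.

The monogon retracts onto the segment without increasing lengths, so a shortest path from a cone point to the mirror or to the corner does not return to the segment. The least such distances $H$ and $E$ are therefore given by
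\begin{equation}\label{twist}
\sinh H=\sinh h\cosh\tau,\qquad \cosh E=\cosh e\cosh\tau .
\end{equation}
There is a glide reflection of length $2H$.
\smallskip

We now compare $O$ and $O'$, using Lemma \ref{list}.

(i) \emph{$O$ is a pentagon.} If its sides are distinct, the reduced list has five entries. Then $O'$ is a pentagon with the same sides, and $O\cong O'$. Let $O$ be symmetric. Its reduced list has two or three entries, so $O'$ is a symmetric pentagon or a triangle. In the first case, the length and number of the shortest sides determine $w$. It remains to exclude a triangle.

Suppose the list has three entries, so that the triangle has sides $c,2a,2b$. If $w<\phi$, then \eqref{tri} applied to the side $2a$ gives
$$\sinh^2h_i=\frac{w(2w+1)(w-1)}{2(w+1)}<w^2-1=\sinh^2c .$$
So $O'$ has a closed geodesic shorter than all those of $O$. If $w>\phi$, the first relation of \eqref{tri} fails, since
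$$\frac1{w^2}+\frac1{(2w+1)^2}+\frac{2(w-1)}{w(w+1)(2w+1)}<\frac9{4w^2}<\frac{4w}{(w+1)^2}=1-\Big(\frac{w-1}{w+1}\Big)^2 .$$

Suppose the list has two entries, so that the triangle has sides $m,m,m'$. For $w=\phi$, the pair $(m,m')$ is $(c/2,4c)$ or $(2c,c)$. The right side of \eqref{iso} is negative for the first and less than $1.2$ for the second. For $w=1+\sqrt2$, the pair is $(2a,2b)$ or $(b,4a)$. The right side of \eqref{iso} is less than $2$ for the first and equals $\cosh2a$ for the second. In none of the four cases does it equal $\cosh m'$.

(ii) \emph{Both are triangles.} If the list has three entries, the sides agree. Otherwise the sides are $m,m,m'$ and $n,n,n'$, with $\{2m,m'\}=\{2n,n'\}$. If $m\ne n$, then $m'=2n$ and $n'=2m$. With $U=\cosh^2m$ and $V=\cosh^2n$, relation \eqref{iso} gives
$$UV=U+2V-1=V+2U-1,$$
so $m=n$ after all.

(iii) \emph{$O$ is a triangle and $O'$ a monogon.} The list has one entry, so the sides of $O$ are $m,m,2m$, and $\cosh m=\phi$ by \eqref{iso}. By \eqref{tri}, non-adjacent sides of the hexagon are at distance at least $m$. The square of any element of the group of $O$ lies in the group of the hexagon. So by Lemma \ref{billiard}(1), every closed geodesic of $O$ has length at least $m$.

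For $O'$ we have $P=4m$, and thus $\cosh\delta=(2\phi+1)/\sqrt2>2$. By \eqref{mono} and \eqref{twist},
$$\sinh^2H\le\frac1{4(\cosh\delta-1)}<\frac14<\frac{\phi-1}2=\sinh^2\frac m2 .$$
So $O'$ has a closed geodesic of length $2H<m$, a contradiction.

(iv) \emph{Both are monogons.} Let $\alpha\subset\Sigma$ be the union of the two segments lying over the segment of length $\delta$. The contribution to $N^+$ of the geodesics not crossing $\alpha$ depends only on $P$. So the length of a shortest geodesic crossing $\alpha$ is the same for $\Sigma$ and $\Sigma'$.

By Lemma \ref{cross} that geodesic is simple. It is a segment, because a geodesic circle cannot bound a disc with at most two cone points of order two. A segment not in $\alpha$ either ends at the cone point on the mirror, or joins two other cone points and meets the mirror. In both cases it crosses $\alpha$ at an end point. The shortest such segment therefore has length $\min(E,2H)$. By \eqref{twist} this increases strictly with $\tau$. So $\tau=\tau'$ and $O\cong O'$.

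All cases of Theorem \ref{rigid} have now been treated. \qed

\section{The least area}

\begin{theorem}\label{main}
\begin{enumerate}
\item There is an isospectral pair of area $\pi$. Its cone points and corners have order two, and its members have Teichm\"uller spaces of dimension two.
\item Every isospectral pair whose cone points and corners all have order two has area at least $\pi$.
\item The members of every isospectral pair have Teichm\"uller spaces of dimension at least two.
\item An isospectral pair of area less than $\pi$, if one exists, is non-orientable, and $\Sigma$ has signature $(0;2,2,2,2,n)$ with $n\ge3$ or $(0;2,2,2,3,n)$ with $n=3,4,5$. In particular every isospectral pair has area at least $2\pi/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ have genus $g$ and cone points of orders $n_1,\dots,n_s$. Its area is $2\pi\big(2g-2+\sum(1-1/n_i)\big)$. The Teichm\"uller space of $O$ has dimension $3g-3+s$ if $O$ is non-orientable, and twice that if $O$ is orientable.

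Statement (1) follows from Proposition \ref{shape} and Theorem \ref{pair} with $k=1$; here $\Sigma$ is a torus with two cone points. An orbifold with at most one modulus has $(g,s)=(0,3)$, or is non-orientable with $(g,s)=(0,4)$ or $(1,1)$. So (3) follows from Theorem \ref{rigid}.

Let $O$ have area less than $\pi$. If it is orientable, it is a sphere with three cone points, or with four satisfying $\sum1/n_i>3/2$. In the latter case two of the orders equal two, so $O$ is rigid in both cases. If $O$ is non-orientable, then $\Sigma$ has area less than $2\pi$. It is thus a torus with one cone point, a sphere with at most four, or a sphere with five satisfying $\sum1/n_i>2$. The last condition leaves the orders $(2,2,2,2,n)$ with $n\ge2$, and $(2,2,2,3,n)$ with $n=3,4,5$.

Theorem \ref{rigid} excludes every signature except those listed in (4), and this also proves (2). The remaining orbifolds have areas $(1-1/n)\pi$ with $n\ge3$, or $5\pi/6$, $11\pi/12$, $29\pi/30$. All of these are at least $2\pi/3$.
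\end{proof}

\end{document}
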